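# Which rigid formations can be stabilized almost globally?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Belabbas and Başar proved that pairwise gradient laws stabilize formations on triangulated Laman graphs almost globally, and asked which rigid graphs admit such a law. We prove that a rigid graph in the plane admits one that tolerates small gain errors if and only if it is a triangulated Laman graph, $K_4$ or $K_5$. The tolerance requirement is used only to exclude $K_6$. The case $K_4$ settles the four-agent problem. We also classify the rigid graphs that can be stabilized by arbitrary continuous feedback, even centralized feedback: they are the graphs obtained by gluing complete graphs along edges. Finally, we give a memoryless decentralized randomized law that works for every rigid graph.

## 1. The problem and the results

Let $G=(V,E)$ be a graph with $n\ge3$ vertices. It is *rigid* if its rigidity matrix at a generic planar configuration has rank $2n-3$. Rigid graphs are 2-connected. A *triangulated Laman graph* is built from one edge by repeatedly joining a new vertex to both ends of an existing edge.

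Configurations $x\in(\mathbb R^2)^V$ are considered modulo translations. Write $d_{ij}=|x_i-x_j|$, and call $x$ *collision-free* if $d_e>0$ for every edge $e$. A *reference* is a configuration $p$ of distinct points. It determines target distances $\ell_e=d_e(p)$ and the compact target set
$$T(p)=\{x:\ d_e(x)=\ell_e\text{ for all }e\in E\}.$$

The model of [1] is
$$\dot x_i=\sum_{j\sim i}u_{ij}(d_{ij},\ell_{ij})\,(x_j-x_i),\qquad u_{ij}=u_{ji}\in C^1\big((0,\infty)^2\big).\tag{1}$$
Call the law *admissible* if $u_e(d,\ell)$ has the sign of $d-\ell$ and $\partial_du_e(\ell,\ell)>0$. Different edges may use different functions. This class contains the laws of [1] and the *standard law* $u=d^2-\ell^2$ of [2]. System (1) is the gradient descent flow of
$$\Phi_p(x)=\sum_e\phi_e(d_e,\ell_e),\qquad \phi_e(d,\ell)=\int_\ell^d s\,u_e(s,\ell)\,ds\ \ge 0 .$$

We use a strong notion of success and a strong notion of failure.

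- A law is **essentially stabilizing** if, for every reference $p$, all equilibria outside $T(p)$ are linearly unstable and almost every trajectory converges to $T(p)$.
- A law is **trapping** if, for every $p$ in some nonempty open set of references, the trajectories from a nonempty open set of initial conditions stay a positive distance from $T(p)$ forever.

### Previous work

The standard law stabilizes infinitesimally rigid formations locally [2]. Chen, Belabbas and Başar [1] proved almost global convergence for triangulated Laman graphs, under a generic Morse hypothesis. They posed two problems: to describe the rigid graphs that admit an essentially stabilizing law, and to find a law for general rigid graphs. To my knowledge, theirs has remained the largest class of rigid graphs known to work in model (1).

Even for $K_4$ with the standard law, the existence of stable incorrect equilibria was left open in [3, 5, 6]. Rectangular targets were settled in [4].

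Earlier negative results concern particular laws or directed graphs. The standard potential can have incorrect local minima, as seen numerically on five agents [6] and proved for some complete graphs [7, 8]. Belabbas [9] found an obstruction for a directed four-agent formation. A proposed law for all rigid graphs was refuted in [10].

Other positive results change the problem. For complete graphs, one extra spatial dimension removes all incorrect local minima [12], improving [8, 11]. Sparse graphs can be handled if the controller is given angles from a chosen realization [13, 14].

### New results

**Theorem 1.** *Let $G$ be rigid.*

*(a) If $G$ is a triangulated Laman graph, then $u_e=g_e(1-\ell^2/d^2)$ is essentially stabilizing for all gains $g_e>0$. If $G$ is $K_4$ or $K_5$, then $u_e=g_e(d^2-\ell^2)$ is essentially stabilizing for all gains sufficiently close to $1$.*

*(b) If $G$ is any other rigid graph except $K_6$, every admissible law is trapping.*

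*(c) If $G=K_6$, every admissible law has an edge $e$ such that replacing $u_e$ by $\gamma u_e$ makes it trapping, for every $\gamma\in(0,1)$.*

*Thus $G$ has an admissible law that is essentially stabilizing, and remains so under small changes of the gains, if and only if $G$ is a triangulated Laman graph, $K_4$ or $K_5$.*

The triangulated case is essentially the theorem of [1]. We include a short proof that needs no Morse hypothesis.

Most of the obstruction survives without the gradient structure and without decentralization. A *feedback* is any system $\dot x=f(x,p)$, defined at least for collision-free $x$, where $f$ is continuous, locally Lipschitz in $x$, and invariant under translations of $x$. It is *locally stabilizing* if $T(p)$ is asymptotically stable for every reference $p$.

A *clique tree* is built from a complete graph on at least three vertices by repeating this step: choose an edge $ab$ and add a nonempty set of new vertices that forms a clique with $a$ and $b$. The cliques used are its *pieces*.

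**Theorem 2.** *Let $G$ be rigid.*

*(a) If $G$ is not a clique tree, every locally stabilizing feedback is trapping.*

*(b) If $G$ is a clique tree, it has a feedback, polynomial in $x$, that is locally and essentially stabilizing. Each agent uses only its neighbors' relative positions, in its own frame, and the target distances within one piece containing it.*

The minimally rigid clique trees are exactly the triangulated Laman graphs. So among minimally rigid graphs, no locally stabilizing feedback goes beyond the class of [1].

Tuning the pair potentials separately for each target does not solve the general problem either.

**Theorem 3.** *Let $G$ be $K_4$ with one edge subdivided, a minimally rigid graph. For every $p$ in a nonempty open set of references, the following holds. If each $\phi_e$ is continuous, strictly decreasing on $(0,\ell_e]$ and strictly increasing on $[\ell_e,\infty)$, then $\sum_e\phi_e(d_e)$ has a local minimum outside $T(p)$.*

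Randomization does solve it.

**Theorem 4.** *Let $G$ be rigid and $p$ any reference. Put $E_i=\sum_{j\sim i}(d_{ij}^2-\ell_{ij}^2)^2$, and let $B_i$ be independent planar Brownian motions. From every initial condition, the solution of*
$$dx_i=\sum_{j\sim i}(d_{ij}^2-\ell_{ij}^2)(x_j-x_i)\,dt+\frac{E_i}{1+E_i}\,dB_i\tag{2}$$
*satisfies $d_e(x(t))\to\ell_e$ for all $e\in E$, almost surely.*

Law (2) needs no memory, communication or common frame. Each agent knows only its own target distances.

I do not decide whether $K_6$ has an essentially stabilizing law (1) with exactly tuned gains. Theorem 4 gives no convergence rate.

## 2. Wells

Let $f\ge0$ be continuous on a manifold. A *well* of $f$ is a compact set $N$ with
$$0<\min_N f<\min_{\partial N}f .$$
For $\Phi_p$, the manifold consists of the collision-free configurations.

**Lemma 5.** *(a) If $\Phi_p$ has a well for one reference $p$, the admissible law is trapping.*

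*(b) Suppose $\{f\le c\}$ is compact. Suppose a continuous function $\sigma$ is nonzero on this set, positive at the zeros of $f$, and negative at some point where $f<c$. Then $\{f\le c,\ \sigma<0\}$ is a well.*

*Proof.* (a) By continuity, $N$ remains a well for nearby references. For each of them, $N$ misses the target set. The set $\{x\in N:\Phi_p(x)<\min_{\partial N}\Phi_p\}$ is nonempty, open and forward invariant.

(b) The set is compact, contains no zero of $f$, and has $f=c$ on its boundary. ∎

The minimizers of $\Phi_p$ in a well form a Lyapunov stable set of incorrect equilibria. Every negative case of Theorem 1 will be proved by finding a well.

For an admissible law, put $k_e(r)=\partial_du_e(r,r)/(8r)$. This function is continuous and positive, and
$$\phi_e(d,\ell)=\big(k_e(r)+o(1)\big)(d^2-\ell^2)^2\qquad\text{as }d,\ell\to r>0.\tag{3}$$

## 3. Graphs that are not clique trees

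We use two elementary properties of clique trees.

**(P1)** The construction can start from any piece. Consequently, gluing two clique trees along an edge gives a clique tree.

This follows by induction on the number of pieces. To start from the last piece, attach to it an earlier piece containing its attaching edge, and continue from that piece.

**(P2)** When a piece is attached along $ab$, the pair $\{a,b\}$ separates its new vertices from all other older vertices, and still does so after later steps.

In particular, any two nonadjacent vertices are separated by the ends of an edge: start from a piece containing one of them.

Call two disjoint vertex sets *adjacent* if an edge joins them. A *fold* consists of five disjoint nonempty sets $A,B,C,S_1,S_2$, each inducing a connected subgraph, such that:

- $A$ is adjacent to $B$;
- each of $A,B,C$ is adjacent to both $S_1$ and $S_2$;
- $S_1$ is not adjacent to $S_2$.

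**Lemma 6.** *Every rigid graph that is not a clique tree has a fold.*

*Proof.* We first show by induction that every 3-connected noncomplete graph has a fold. Such a graph has at least five vertices. By Tutte's lemma [15, §3.2], it has an edge $st$ whose contraction $G/st$ is 3-connected. If $G/st$ is not complete, its fold pulls back to $G$.

Otherwise $V\setminus\{s,t\}$ is a clique, and each of its vertices is adjacent to $s$ or $t$. Since $G$ is not complete, we may assume that some $w$ in this clique is adjacent to $t$ but not to $s$. The vertex $s$ has two neighbors $a,b\ne t$. Then $\{a\},\{b\},\{t\},\{s\},\{w\}$ is a fold.

Now we prove the lemma by induction on $n$. By the above, we may assume $G=G_1\cup G_2$, where the $G_i$ are induced subgraphs on $n_i\ge3$ vertices sharing exactly two vertices $s,t$. Their generic rigidity ranks satisfy $r_i\le2n_i-3$, and these two bounds sum to $2n-2$.

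If $st\in E$, then $2n-3\le r_1+r_2-1$, so both $G_i$ are rigid. By (P1), one of them is not a clique tree. Its fold is a fold in $G$.

If $st\notin E$, then $2n-3\le r_1+r_2$, so one of them, say $G_1$, is rigid. By induction we may assume that it is a clique tree. The ends of some edge $ab$ then separate $s$ from $t$ in $G_1$. Let $S_1,S_2$ be the components of $G_1-\{a,b\}$ containing $s,t$, and let $C$ be a component of $G_2-\{s,t\}$. Since $G_1$ and $G$ are 2-connected, $\{a\},\{b\},C,S_1,S_2$ is a fold. ∎

A fold forces part of the target set to disappear as the reference moves. The proof uses a partial reflection, a familiar device in global rigidity [16].

**Lemma 7.** *If $G$ is connected and has a fold, there are an open set $\mathcal U$ of configurations and a reference $p^0$ such that:*

1. *$T(p^0)$ meets $\mathcal U$ but not $\partial\mathcal U$;*
2. *$p^0$ lies in the closure of an open set of references $p$ with $T(p)\cap\overline{\mathcal U}=\emptyset$.*

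*Proof.* Let $\mathcal C$ be the set of references that place

- $A$ at distance less than $\varepsilon$ from $(-1,0)$,
- $B$ at distance less than $\varepsilon$ from $(1,0)$,
- $S_1\cup S_2$ at distance less than $\varepsilon$ from $(0,1)$.

The other vertices are unrestricted. This is an open convex set minus finitely many subspaces of codimension two, so it is connected. Choose $v_i\in S_i$ and put $\mathcal U=\{x:|x_{v_1}-x_{v_2}|>1\}$.

Let $p\in\mathcal C$ and $x\in T(p)$. In $x$, each of $A,B,S_1,S_2$ has diameter at most $2n\varepsilon$, because it is connected by short edges. For $a\in A$ and $b\in B$, both triangles $x_ax_bx_{v_i}$ therefore have sides $2,\sqrt2,\sqrt2$ up to $O(\varepsilon)$. So $|x_{v_1}-x_{v_2}|$ is close to $0$ or $2$. Fix $\varepsilon<1/(2n)$ so small that $T(p)$ misses $\partial\mathcal U$ for every $p\in\mathcal C$.

Let $\mathcal A=\{p\in\mathcal C:T(p)\cap\overline{\mathcal U}\ne\emptyset\}$. By compactness, $\mathcal A$ is closed in $\mathcal C$.

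It is nonempty. Place every vertex outside $S_1\cup S_2$ on the horizontal axis. Reflecting $S_2$ in that axis preserves all edge lengths and gives a configuration in $\mathcal U$.

It is not all of $\mathcal C$. Place $C$ within $\varepsilon$ of $(0,1)$ as well. A path through $S_1\cup C\cup S_2$ then forces $|x_{v_1}-x_{v_2}|\le2n\varepsilon<1$ on $T(p)$.

Since $\mathcal C$ is connected, $\mathcal A$ has a boundary point $p^0$ in $\mathcal C$. This point has both properties. ∎

**Proof of Theorem 1(b) when $G$ is not a clique tree.** Take $\mathcal U$ and $p^0$ from Lemmas 6 and 7. For small $r>0$, the set
$$N=\{x\in\overline{\mathcal U}:\ |d_e(x)-d_e(p^0)|\le r\text{ for all }e\}$$
is compact and collision-free. The function $\Phi_{p^0}$ vanishes somewhere in $N$ and is positive on $\partial N$. Hence $\min_N\Phi_p<\min_{\partial N}\Phi_p$ for $p$ near $p^0$. For the references in Lemma 7(2), we also have $\min_N\Phi_p>0$. So $N$ is a well. ∎

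**Proof of Theorem 2(a).** Use the same $N$. The set $Z=T(p^0)\cap\mathcal U$ is open and closed in $T(p^0)$, so it is compact and asymptotically stable. Attraction to such a set is uniform on compact subsets of its basin. Thus there are a compact neighborhood $N'$ of $Z$ and a time $\tau>0$ with the following property: every trajectory from $N'$ stays in $\operatorname{int}N$ during $[0,\tau]$ and lies in $\operatorname{int}N'$ at time $\tau$.

By continuous dependence on parameters, this property holds for all $p$ near $p^0$. Iterating it, trajectories from $N'$ never leave $N$. For the references in Lemma 7(2), $N$ misses $T(p)$. ∎

## 4. Noncomplete clique trees with a large piece

**Proposition 8.** *Suppose a clique tree has at least two pieces, one of which has at least four vertices. Then every admissible law is trapping.*

*Proof.* Start the construction from the large piece, and let the second piece be attached along $ab$. Choose two more vertices $c,v$ in the large piece and a new vertex $z$ in the second. Let $Z$ be the component of $G-\{a,b\}$ containing $z$. By (P2), $c,v\notin Z$, so $v$ has no neighbor in $Z$.

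For small $\varepsilon>0$, define a reference by
$$p_a=(0,0),\quad p_b=(0,\varepsilon^2),\quad p_c=(1,0),\quad p_v=(2,\varepsilon),\quad p_z=(0,-1).$$
Place the rest of $Z$ at $(0,-2),(0,-3),\dots$, and all remaining vertices at $(3,0),(4,0),\dots$. Except for $\ell_{ab}$, all target distances lie in a fixed compact subinterval of $(0,\infty)$.

Obtain $q$ from $p$ by moving $v$ to $(2,-\varepsilon)$. Only the edge $bv$ changes length, and its squared length changes by $4\varepsilon^3$. Hence $0<\Phi_p(q)=O(\varepsilon^6)$.

Consider the sublevel set $\{\Phi_p\le2\Phi_p(q)\}$. By (3) and the monotonicity of $\phi_e$ on each side of $\ell_e$, its configurations satisfy $d_e=\ell_e+O(\varepsilon^3)$ for all $e\ne ab$. Therefore
$$d_{ab}\ge d_{zb}-d_{za}=\varepsilon^2+O(\varepsilon^3).$$
So the sublevel set is a compact set of collision-free configurations.

On this set, $a,c,v$ are never collinear. Indeed $av$ is the longest side, and
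$$d_{ac}+d_{cv}-d_{av}=\varepsilon^2/4+O(\varepsilon^3)>0.$$

The points $a,b,c$ are never collinear either. On one hand, $|d_{ac}-d_{bc}|=O(\varepsilon^3)<d_{ab}$. On the other, the parallelogram law puts both $x_a$ and $x_b$ within $O(\varepsilon)$ of $2x_c-x_v$, so $d_{ab}<d_{ac}+d_{bc}$.

Thus
$$\sigma(x)=\det(x_c-x_a,\,x_b-x_a)\,\det(x_c-x_a,\,x_v-x_a)$$
is nonzero on the sublevel set. It is negative at $q$. It equals $\sigma(p)>0$ on $T(p)$, because $\{a,b,c,v\}$ is a clique. Apply Lemma 5. ∎

## 5. Complete graphs on at least six vertices

We use nearly collinear references. For a vector $y\in\mathbb R^n$, write $y_{ij}=y_i-y_j$. Given distinct reals $\alpha_1,\dots,\alpha_n$ and $y^*\in\mathbb R^n$, define
$$b_{ij}=2\alpha_{ij}\xi_{ij}+y_{ij}^2-(y^*_{ij})^2,\qquad F(\xi,y)=\sum_{i<j}k_{ij}(|\alpha_{ij}|)\,b_{ij}^2$$
on the space of $(\xi,y)\in\mathbb R^{2n}$ with $\xi_3=y_3=y_4=0$.

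**Lemma 9.** *If $F$ has a well, the law on $K_n$ is trapping.*

*Proof.* Put $p_i=(\alpha_i,hy_i^*)$ and $x_i=(\alpha_i+h^2\xi_i,\,hy_i)$. For small $h>0$, these formulas make a neighborhood of the well a coordinate chart on configurations modulo translations and rotations. We have $d_{ij}^2-\ell_{ij}^2=h^2b_{ij}+h^4\xi_{ij}^2$. By (3), $h^{-4}\Phi_p\to F$ uniformly on the well as $h\to0$. For small $h$, the rotated copies of its image therefore form a well of $\Phi_p$. ∎

Label the vertices so that the edge $12$ attains
$$\kappa=\min_e\,\liminf_{r\to0}k_e(r)\in[0,\infty].$$
Multiply $u_{12}$ by $\gamma$, where $\gamma=1$ if $n\ge7$, and $\gamma\in(0,1)$ is arbitrary if $n=6$. In both cases $4\gamma<n-2$. We find a well of $F$ for the resulting law.

**Case 1: $\kappa<\infty$.** We adapt the counterexamples of [7, 8], in which two mirror-image points are placed on the same side.

Choose distinct nonzero $\alpha_3,\dots,\alpha_n$ with sum zero, so small that
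$$m:=\min_{i\le2,\ j\ge3}k_{ij}(|\alpha_j|)\quad\text{satisfies}\quad(n-2)m>4\gamma\kappa .$$
Put $\alpha_1=0$, $\alpha_2=r$ and $y^*=(1,-1,0,\dots,0)$. Let $r\to0$ along a sequence on which the coefficient of $b_{12}^2$ tends to $\gamma\kappa$. Then $F$ converges locally uniformly to a polynomial $F_0$.

Write $y=(1,1,0,\dots,0)+\eta$. At $r=0$ we have $b_{12}=\eta_{12}^2-4$, and every other $b_{ij}$ vanishes at $(\xi,\eta)=0$. Hence
$$F_0=16\gamma\kappa+P-8\gamma\kappa\,\eta_{12}^2+O\big(|(\xi,\eta)|^3\big),$$
where, omitting the arguments of $k_{ij}$,
$$P=4\sum_{3\le i<j}k_{ij}\alpha_{ij}^2\xi_{ij}^2+4\sum_{i\le2,\ j\ge3}k_{ij}(\eta_{ij}-\alpha_j\xi_{ij})^2 .$$

The form $P$ is positive definite. If $P=0$, then $\xi_j=0$ and $\eta_j=\eta_i-\alpha_j\xi_i$ for all $i\le2$ and $j\ge3$. Since $\eta_3=\eta_4=0$ and $\alpha_3\ne\alpha_4$, all variables vanish.

Using $s^2+t^2\ge(s-t)^2/2$ and $\sum_{j\ge3}\alpha_j=0$, we also get
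$$P\ge2m\sum_{j\ge3}(\eta_{12}-\alpha_j\xi_{12})^2\ge2(n-2)m\,\eta_{12}^2 .$$
So $P-8\gamma\kappa\eta_{12}^2$ is positive definite, and $F_0$ has a strict local minimum at $(\xi,\eta)=0$.

Let $N$ be a small closed ball about this point. For small $r$ in the sequence, $\min_NF<\min_{\partial N}F$. Also $F>0$ on $N$, because $b_{12}$ is near $-4$ there. So $N$ is a well.

**Case 2: $\kappa=\infty$.** For all vectors $\lambda,\mu$ orthogonal to $\mathbf 1$ and $\alpha$, expansion gives
$$\sum_{i,j}\lambda_i\mu_jb_{ij}=2(\lambda\cdot y^*)(\mu\cdot y^*)-2(\lambda\cdot y)(\mu\cdot y).\tag{4}$$
It follows that the sublevel sets of $F$ are compact. Indeed, (4) bounds $y$ modulo $\operatorname{span}(\mathbf 1,\alpha)$, the conditions $y_3=y_4=0$ then bound $y$, and the $b_{3j}$ bound $\xi$.

Take
$$\alpha=(-r,0,r,\ 1-r,1,1+r,\ 2,3,\dots),$$
with $y_2^*=y_5^*=1$ and all other $y^*_i=0$. Let $\lambda$ and $\mu$ have entries $(1,-2,1)$ on the first and second triple respectively, and zeros elsewhere. Put $\sigma=(\lambda\cdot y)(\mu\cdot y)$. By (4), $\sigma=4$ at every zero of $F$.

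Set $\xi=0$ and obtain $y$ from $y^*$ by changing the sign of the fifth entry. At this point $\sigma=-4$, and the only nonzero term is $b_{25}=4$. So $F=16k_{25}(1)$ there, independently of $r$.

Since $\kappa=\infty$, the $b_{ij}$ within each triple tend to zero uniformly on $\{F\le17k_{25}(1)\}$ as $r\to0$. By (4), $(\lambda\cdot y)^2$ and $(\mu\cdot y)^2$ tend to $4$ uniformly there. For small $r$, Lemma 5(b) gives a well.

This proves Theorem 1(c). A clique tree whose pieces are all triangles is a triangulated Laman graph, so Sections 3–5 also cover every graph in Theorem 1(b). ∎

## 6. Proof of Theorem 1(a)

We use a standard consequence of the center-stable manifold theorem [17] and a countable covering argument.

**(N)** For a smooth flow, the set of points whose trajectories converge to a linearly unstable equilibrium has measure zero.

The potentials in Theorem 1(a) are analytic and have compact sublevel sets. The first is defined on collision-free configurations, and the second on all configurations. By Łojasiewicz's theorem, every trajectory converges to an equilibrium. By (N), it suffices to prove that *every critical point $x$ with positive semidefinite Hessian lies in $T(p)$.*

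### Triangulated Laman graphs

We use stress energies, as in [18]. Put $\omega_e=u_e(d_e,\ell_e)$ and
$$\Omega(v)=\sum_{ij\in E}\omega_{ij}|v_i-v_j|^2 .$$
Then $x$ is a critical point of $\Omega$. Call $v$ a *flex* if $(v_i-v_j)\cdot(x_i-x_j)=0$ on every edge. On flexes, the Hessian of $\Phi_p$ equals $\Omega$.

We claim that, for arbitrary edge coefficients, a form $\Omega$ that is critical at a collision-free $x$ and nonnegative on flexes is nonnegative everywhere. For a single edge, criticality gives $\Omega=0$. For the induction step, let $c$ be the last vertex added, with neighbors $a,b$.

If $x_a,x_b,x_c$ are not collinear, criticality gives $\omega_{ca}=\omega_{cb}=0$. Every flex of $G-c$ extends to $G$, so induction applies.

Otherwise $x_c=(1-t)x_a+tx_b$ for some real $t$. Criticality gives $\omega_{ca}=(1-t)s$ and $\omega_{cb}=ts$ for some $s$. Then
$$\Omega(v)=s\,|v_c-(1-t)v_a-tv_b|^2+\Omega'(v),$$
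where $\Omega'$ is the form on $G-c$ obtained by adding $st(1-t)$ to $\omega_{ab}$. It too is critical at $x$. Moving only $c$, perpendicular to the line, is a flex, so $s\ge0$. Every flex of $G-c$ extends by $v_c=(1-t)v_a+tv_b$, so $\Omega'\ge0$ by induction. This proves the claim.

Criticality also gives $\Omega(x)=0$. Therefore
$$\sum_e\omega_e(d_e^2-\ell_e^2)=\Omega(x)-\Omega(p)\le0 .$$
Each summand is positive unless $d_e=\ell_e$. Hence $x\in T(p)$.

### The graphs $K_4$ and $K_5$

Regard $x,p$ as $n\times2$ matrices whose columns sum to zero. Let $J=I-\frac1n\mathbf 1\mathbf 1^\top$. Let $\mathcal S$ be the space of symmetric matrices that annihilate $\mathbf 1$, with the Frobenius inner product. Put $M=pp^\top-xx^\top$. Then $\Phi_p=\frac12\langle M,LM\rangle$, where $L$ is the positive definite operator on $\mathcal S$ given by
$$\langle S,LS\rangle=\tfrac12\sum_{i<j}g_{ij}(S_{ii}+S_{jj}-2S_{ij})^2 .$$

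First take all gains equal to $1$. Expansion gives
$$\langle S,LS\rangle=\|S\|^2+\tfrac n2\sum_iS_{ii}^2+\tfrac12(\operatorname{tr}S)^2 .$$
The space $\mathcal S$ is the orthogonal sum of three subspaces: the matrices with zero diagonal, the matrices $JDJ$ with $D$ diagonal and traceless, and $\mathbb RJ$. On these, $L$ acts as $1$, $n/2$ and $n$ respectively (see also [8, §3.3]).

Put $W=LM$ and $\mu=(n+2)/(2n)$. Let $\operatorname{Diag}(W)$ be the diagonal part of $W$. Checking on each of the three subspaces gives
$$M=W-J\operatorname{Diag}(W)J,\tag{5}$$
$$\|M-\mu W\|^2=\Big(\frac{n-2}{2n}\Big)^2\|W\|^2+\frac{(\operatorname{tr}W)^2}{n^2}.\tag{6}$$

*Optimality conditions.* Criticality says $Wx=0$. Let $\theta$ be a unit eigenvector for the smallest eigenvalue of $x^\top x$, and put $y=x\theta$. We test the Hessian in directions $\zeta\theta^\top$ with $\zeta\perp\mathbf 1$, as is usual in low-rank optimization (e.g. [19]). This gives
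$$\zeta^\top W\zeta\le\tfrac12\langle S,LS\rangle,\qquad S=y\zeta^\top+\zeta y^\top .$$
If $y=0$, then $W\preceq0$. Hence $\langle M,LM\rangle=\langle W,pp^\top\rangle\le0$, and $M=0$.

Otherwise rescale $x$ and $p$ so that $|y|=1$. The orthogonal complement of $\mathbf 1$ and the columns of $x$ has dimension $n-3$ and contains the range of $W$. Let $w_1\ge\dots\ge w_{n-3}$ be the eigenvalues of $W$ on it. For a corresponding unit eigenvector $\zeta$, the matrix $S$ is traceless and $\|S\|^2=2$. So
$$w_k\le1+n\sum_iy_i^2\zeta_i^2\le n/2 .\tag{7}$$

*The rank constraint.* We have $M-\mu W=pp^\top-(xx^\top+\mu W)$. On $\mathbf 1^\perp$, the $n-3$ smallest eigenvalues of $pp^\top$ are zero. The eigenvalues of $xx^\top+\mu W$ are the $\mu w_k$ and two numbers that are at least $1$.

By the Hoffman–Wielandt inequality, the Frobenius distance between symmetric matrices is at least the Euclidean distance between their ordered spectra. Together with (6), this gives
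$$\sum_k\big(\min\{1,\mu w_k\}\big)^2\le\Big(\frac{n-2}{2n}\Big)^2\sum_kw_k^2+\frac1{n^2}\Big(\sum_kw_k\Big)^2.\tag{8}$$
By (7), each term on the left is at least $(2w_k/n)^2$. There are three cases.

* **$n=4$.** The left side of (8) is at least $w_1^2/4$, and the right side is $w_1^2/8$.

* **$n=5$ and $\mu w_2\le1$.** Here $\mu=0.7$, so the left side is at least $0.16w_1^2+0.49w_2^2$. Since $(w_1+w_2)^2\le\frac32w_1^2+3w_2^2$, the right side is at most $0.15w_1^2+0.21w_2^2$.

* **$n=5$ and $\mu w_2>1$.** The left side equals $2$. By (5),
$$\sum_iy_i^2W_{ii}=y^\top(W-M)y=1-|p^\top y|^2\le1 .$$
Multiply the first inequality in (7) by $w_k>0$ and sum over $k$:
$$\|W\|^2\le w_1+w_2+5\sum_iy_i^2W_{ii}\le10 .$$
So the right side of (8) is at most $0.17\|W\|^2\le1.7$.

In every case, the left side of (8) exceeds the right side by at least $0.01\|W\|^2$. Hence $W=0$, so $M=0$ and $x\in T(p)$.

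*Perturbed gains.* Suppose $|g_e-1|\le\delta$, and define $W=LM$ using the new $L$. The equation $Wx=0$ and the case $y=0$ are unchanged. The upper bounds on $w_k$ in (7) acquire a factor $1+\delta$. Identity (5) acquires an error $O(\delta\|W\|)$, and (6) an error $O(\delta\|W\|^2)$, with absolute constants. In the third case, $\|W\|$ is bounded above and below by positive absolute constants. Thus the margin $0.01\|W\|^2$ decreases by at most $O(\delta\|W\|^2)$ in every case. For a sufficiently small $\delta$, independent of $p$ and $x$, we again get $W=0$. ∎

## 7. Proof of Theorem 2(b)

Regard the first piece as attached along one of its edges, labeled $12$. Set
$$\dot x_1=0,\qquad \dot x_2=(\ell_{12}^2-d_{12}^2)(x_2-x_1).$$
Consider a piece attached along $ab$, with set $R$ of new vertices. Put $\nu=(x_b-x_a)/\ell_{ab}$, and let $\nu^\perp$ be its rotation through a right angle. For $i\in R$, put
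$$t_i=(x_i-x_a)\cdot\nu,\qquad y_i=(x_i-x_a)\cdot\nu^\perp,$$
and let $t_i^*,y_i^*$ be their values at $p$. Define
$$\dot x_i=(t_i^*-t_i)\,\nu+\sum_{j\in R}(y_i^*y_j^*-y_iy_j)\,y_j\;\nu^\perp .\tag{9}$$
The coefficients $t_i^*$ and $y_i^*y_j^*$ are continuous functions of the target distances in the piece. The law commutes with rotations and reflections, so it can be evaluated in any local frame.

The system is triangular: each block depends only on itself and earlier blocks. Its target set is given by $d_{12}=\ell_{12}$ together with $(t,y)=(t^*,\pm y^*)$ in every piece.

*Equilibria.* If $x_a,x_b$ are frozen at distance $\ell_{ab}$, then (9) is the gradient descent flow of
$$\tfrac12|t-t^*|^2+\tfrac14\|yy^\top-y^*y^{*\top}\|^2 .$$
Its equilibria are $(t^*,\pm y^*)$ and $(t^*,0)$. The former are isolated minima, hence asymptotically stable. If $y^*\ne0$, the linearization at the latter has the positive eigenvalue $|y^*|^2$. The equilibrium $x_2=x_1$ of the initial block is also linearly unstable. By triangularity, every incorrect equilibrium is linearly unstable.

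*Local stability.* Fix $x_1$ and the direction of $x_2-x_1$, both of which are constant in time. An equilibrium of a smooth triangular system is asymptotically stable if it is so for each block with the earlier blocks frozen [20]. Hence $T(p)$ is asymptotically stable.

*Almost global convergence.* We have $d_{12}\to\ell_{12}$ unless $x_1=x_2$ initially. Suppose inductively that the earlier blocks converge to a target configuration. Then $x_a,x_b$ converge and $|\nu|\to1$. By (9), the time derivative of $\frac12\sum_{i\in R}|x_i|^2$ is at most
$$C-\tfrac12(|t|^2+|y|^2)=C-\tfrac12|\nu|^2\sum_{i\in R}|x_i-x_a|^2$$
for some constant $C$. So the new block stays bounded.

The limit set of a bounded solution of an asymptotically autonomous equation is connected and chain recurrent for the limiting flow [21]. Here that flow is a gradient flow with finitely many equilibria, so the block converges to one of them. Apply (N) to the system formed by the blocks so far. Outside a null set of initial conditions, the limit is $(t^*,\pm y^*)$. This completes the induction. ∎

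## 8. Proof of Theorem 3

The edges are $ab,va,vb,wa,wb,cv,cw$. Let $\ell^0\in\mathbb R^7$ be their lengths at
$$x_a=(-1,0),\quad x_b=(1,0),\quad x_v=(0,2),\quad x_w=(0,-1),\quad x_c=(0,\tfrac12).$$
For a length vector $d$ near $\ell^0$, let $D(d)$ be the distance from $v$ to $w$ when the triangles $abv$ and $abw$ lie on opposite sides of $ab$. Such a placement extends to $c$ exactly when
$$h(d):=d_{cv}+d_{cw}-D(d)\ge0 .$$
The placement with $v,w$ on the same side always extends to $c$, since their distance is then near $1$. Thus every length vector near $\ell^0$ comes from a reference.

All seven partial derivatives of $h$ are nonzero at $\ell^0$. Indeed, no three of $x_a,x_b,x_v,x_w$ are collinear, so their affine dependency $\lambda$ has no zero entry. First-order variations of their six squared distances satisfy $\sum_{i<j}\lambda_i\lambda_j\,\delta(d_{ij}^2)=0$, which gives the assertion.

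Choose a small closed cube $Q$ centered at $\ell^0$ on which $\partial_eh$ has constant sign $s_e$ and $0<c_1\le|\partial_eh|\le c_2$. Let $N$ be the compact set of opposite-side configurations with lengths in $Q$. Its boundary consists of configurations with lengths in $\partial Q$.

For small $\varepsilon>0$, consider references with $|\ell-\ell^0|_\infty<\varepsilon$ and $h(\ell)<0$. They form a nonempty open set, and $N$ misses their target sets. Normalize $\phi_e(\ell_e)=0$, and put $\Phi=\sum_e\phi_e(d_e)$ and $\tau=7c_2\varepsilon/c_1$. Changing any one coordinate $\ell_e$ by $s_e\tau$ makes $h\ge0$. Hence
$$\min_N\Phi\le\phi_e(\ell_e+s_e\tau)\qquad\text{for every }e.$$

The lengths $d$ of a minimizer on $N$ therefore satisfy $s_e(d_e-\ell_e)\le\tau$ for every $e$. Since $h(d)>h(\ell)$, the mean value theorem then gives $s_e(d_e-\ell_e)\ge-6c_2\tau/c_1$ for every $e$. For small $\varepsilon$, chosen independently of the $\phi_e$, this puts $d$ in the interior of $Q$. So the minimizer is interior to $N$ and is an incorrect local minimum. ∎

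## 9. Proof of Theorem 4

The idea is related to annealing [22], with each agent's error setting its own noise level. Write $\Phi=\frac14\sum_e(d_e^2-\ell_e^2)^2$ and $\sigma_i=E_i/(1+E_i)$. Work modulo translations, represented by centered configurations. The generator of (2) satisfies
$$\mathcal L\Phi=-|\nabla\Phi|^2+\tfrac12\sum_i\sigma_i^2\Delta_i\Phi .$$

*Return to a compact set.* Since $G$ is connected,
$$x\cdot\nabla\Phi=\sum_e(d_e^2-\ell_e^2)d_e^2\ge c|x|^4-C .$$
Thus $|\nabla\Phi|^2$ grows at least like $|x|^6$, whereas $\Delta_i\Phi=O(1+|x|^2)$. So $\mathcal L\Phi\le-1$ outside a compact set $K$. It follows that the process does not explode, and that it reaches $K$ almost surely from every point.

*Capture near the target set.* Near the compact set $T(p)$, Łojasiewicz's inequality gives $|\nabla\Phi|\ge c\,\Phi^\beta$ for some $\beta<1$. Also $\sigma_i\le4\Phi$. Hence, for some $\delta>0$,
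$$\mathcal L\Phi\le-\Phi^2\qquad\text{on }\{\Phi\le\delta\}.$$
Start in $U=\{\Phi<\delta/2\}$ and stop when $\Phi$ reaches $\delta$. The stopped value of $\Phi$ is a nonnegative supermartingale, so with probability at least $1/2$ the process is never stopped. On that event, almost surely, $\Phi$ converges and $\int_0^\infty\Phi^2\,dt<\infty$. Thus $\Phi\to0$ with probability at least $1/2$.

*Reaching $U$.* By the Stroock–Varadhan support theorem [23], the process reaches $U$ with positive probability if the control system obtained by replacing the noise with controls can reach $U$. Large controls over short times make the drift negligible. So it suffices to reach $U$ using $\dot x_i=\sigma_i(x)v_i(t)$, with arbitrary controls $v_i$.

Call agent $i$ *active* if $\sigma_i>0$. Outside $T(p)$, some agent $i$ is active. Move it slightly, keeping it active, to a point off all the circles $|x_i-x_j|=\ell_{ij}$, $j\sim i$. Its neighbors become active, and no agent becomes inactive. Repeating this, we reach the set $O$ where all agents are active.

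Every vertex has degree at least two, so each set $\{E_i=0\}$ is algebraic of codimension at least two. Hence $O$ is open, dense and connected. Inside $O$, the control system can follow any smooth path, so it can reach $U$.

*Conclusion.* The probability of reaching the open set $U$ is positive and lower semicontinuous in the initial point. It is therefore at least some $\rho>0$ on $K$, and hence everywhere. By the strong Markov property, the event $A=\{\Phi(x(t))\to0\}$ has probability at least $\rho/2$ from every point. Consequently
$$\mathbb P(A\mid\mathcal F_t)=\mathbb P_{x(t)}(A)\ge\rho/2\qquad\text{for all }t.$$
By Lévy's zero–one law, the left side converges almost surely to the indicator of $A$. Thus $\mathbb P(A)=1$. ∎

## References

1. X. Chen, M.-A. Belabbas, T. Başar, Global stabilization of triangulated formations, *SIAM J. Control Optim.* 55 (2017); arXiv:1412.6958.
2. L. Krick, M. Broucke, B. Francis, Stabilisation of infinitesimally rigid formations of multi-robot networks, *Int. J. Control* 82 (2009).
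3. B. D. O. Anderson, C. Yu, S. Dasgupta, T. Summers, Controlling four agent formations, IFAC NecSys, 2010.
4. S. Dasgupta, B. D. O. Anderson, C. Yu, T. Summers, Controlling rectangular formations, Australian Control Conference, 2011.
5. T. Summers, C. Yu, S. Dasgupta, B. D. O. Anderson, Certifying non-existence of undesired locally stable equilibria in formation shape control problems, IEEE ISIC, 2013.
6. M.-C. Park, Z. Sun, M. H. Trinh, B. D. O. Anderson, H.-S. Ahn, Distance-based control of K4 formation with almost global convergence, arXiv:1606.01638.
7. M. Song, D. Gonçalves, W. Jung, C. Lavor, A. Mucherino, H. Wolkowicz, On the local and global minimizers of the smooth stress function in Euclidean distance matrix problems, preprint, 2024.
8. C. Criscitiello, A. McRae, Q. Rebjock, N. Boumal, Sensor network localization has a benign landscape after low-dimensional relaxation, arXiv:2507.15662.
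9. M.-A. Belabbas, On global stability of planar formations, *IEEE Trans. Automat. Control* 58 (2013).
10. M. H. Trinh, V. H. Pham, M.-C. Park, Z. Sun, B. D. O. Anderson, H.-S. Ahn, Comments on "Global stabilization of rigid formations in the plane", *Automatica* 77 (2017).
11. C. Criscitiello, Doubling the dimension yields a benign landscape for the squared-stress, arXiv:2608.16799.
12. L. Yan, H. Zhao, One extra dimension suffices for the complete-graph squared-stress, arXiv:2610.06531.
13. Z. Lin, L. Wang, Z. Han, M. Fu, Distributed formation control of multi-agent systems using complex Laplacian, *IEEE Trans. Automat. Control* 59 (2014).
14. J. Zhao, Y. Wu, H. García de Marina, Almost-global planar formation control on any connected graph without a common orientation, arXiv:2611.27595.
15. R. Diestel, *Graph Theory*, Springer.
16. B. Hendrickson, Conditions for unique graph realizations, *SIAM J. Comput.* 21 (1992).
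17. M. Shub, *Global Stability of Dynamical Systems*, Springer, 1987.
18. R. Connelly, Rigidity and energy, *Invent. Math.* 66 (1982).
19. R. Y. Zhang, Sharp global guarantees for nonconvex low-rank matrix recovery in the overparameterized regime, arXiv:2104.10790.
20. M. Vidyasagar, Decomposition techniques for large-scale systems with nonadditive interactions: stability and stabilizability, *IEEE Trans. Automat. Control* 25 (1980).
21. K. Mischaikow, H. Smith, H. Thieme, Asymptotically autonomous semiflows: chain recurrence and Lyapunov functions, *Trans. Amer. Math. Soc.* 347 (1995).
22. S. Geman, C.-R. Hwang, Diffusions for global optimization, *SIAM J. Control Optim.* 24 (1986).
23. D. Stroock, S. R. S. Varadhan, On the support of diffusion processes with applications to the strong maximum principle, *Proc. Sixth Berkeley Symposium*, vol. III, 1972.
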